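# A short proof of the complexity of autobidding equilibria in GSP sponsored shopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hansen, Li and Nie proved three results on autobidding equilibria in generalized second-price (GSP) sponsored shopping, under both budget and return-on-investment (ROI) constraints. Exact equilibria are in FIXP. Approximate equilibria are in PPAD, even for exponentially small error. Finding a $\gamma$-approximate equilibrium is PPAD-hard for every fixed $\gamma<1$. We give a short proof of all three statements at full strength, treating the two constraint models together. For membership, we rank items by their wins in a random tournament. For hardness, we bypass Pure-Circuit and reduce from two-dimensional Brouwer, using one type of gate and one auction.

## 1. Introduction

### 1.1 The model and the theorem

There are $M$ explicitly listed items. Bidder $i$ owns a set $J_i$ of them, and item $j$ has a rational value $v_j>0$. The positions have rational click-through rates $1\ge c_1\ge\dots\ge c_M\ge0$, where rate zero means "not displayed". Bidder $i$ chooses a multiplier $\alpha_i$ and bids $b_j=\alpha_iv_j$ on each $j\in J_i$.

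A *ranking* $\sigma$ puts item $j$ in position $\sigma(j)$. It is *valid* if bids are non-increasing along it. The *price-setter* of $j$ is the first later item with a different owner. Item $j$ yields value $c_{\sigma(j)}v_j$. It pays $c_{\sigma(j)}$ times the bid of its price-setter, or zero if there is none. In a valid ranking, the price-setter's bid is the highest later bid of another bidder. This is GSP without self-pricing.

For a distribution $\pi$ on rankings, let $V_i$ and $P_i$ be the expected total value and payment of bidder $i$. Each model has a multiplier range $[\ell,h]$ and a spending limit $L_i$:

- **Budget model (ABE-B):** $[\ell,h]=[0,1]$ and $L_i=B_i$, a given positive rational.
- **ROI model (ABE-R):** $[\ell,h]=[1,A]$ and $L_i=V_i$, where $A=1+\sum_jv_j/\min_jv_j$.

A pair $(\alpha,\pi)$ with all $\alpha_i\in[\ell,h]$ is a *$\gamma$-approximate equilibrium* if:

- **(a)** every ranking in the support of $\pi$ is valid;
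- **(b)** $P_i\le L_i$ for all $i$;
- **(c)** $P_i<(1-\gamma)L_i$ implies $\alpha_i=h$.

It is *exact* if $\gamma=0$. As in [HLN], $\pi$ is output as a list of weighted rankings, and entries of weight zero are ignored. Under (a) no item pays more than its bid per click, so

$$P_i\le\alpha_iV_i. \tag{1}$$

**Theorem 1** (Hansen, Li and Nie [HLN, Theorems 1.1 and 1.2]). *In both models:*

1. *Computing an exact equilibrium is in FIXP.*
2. *Computing a $\gamma$-approximate equilibrium is in PPAD when the rational $\gamma\in(0,1)$ is given in binary. In particular, $\gamma$ may be inverse-exponential.*
3. *For every fixed $0\le\gamma<1$, computing a $\gamma$-approximate equilibrium is PPAD-hard, even when $c_1=\dots=c_M=1$.*

### 1.2 Previous work

Dütting, Li, Paes Leme, Spendlove and Teng [DLPST] introduced the model and proved that ROI equilibria exist. Theorem 1 is due to [HLN], and theirs is the only proof of it that I know.

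Shimizu [S] has since proved FIXP-hardness of exact equilibria in the budget model, and Huang, Liu and Yan [HLY] have proved it in both models. These papers cite [HLN] for membership. Their hardness theorems concern exact equilibria, or distance to one, rather than constant $\gamma$. Polynomial-time algorithms are known when the number of bidders or slots is fixed [HLYW].

### 1.3 What is new

The contribution is a simpler proof. It uses no lemma of [HLN].

| Step | In [HLN] | Here |
|---|---|---|
| Tie-breaking | Sequential insertion, marginals on legal positions, their coupling, and purpose-built circuits that track positions and prices | Rank by tournament wins; one generic lemma supplies the circuits |
| PPAD membership | A separate discretization for each model, using results of [FHHH24] | One recursion that approximates a product |
| Source of hardness | A new variant of Pure-Circuit, with an extraction gadget, purification trees and sorting networks | NOR gates with thresholds; two gates per bit, read at seven thresholds |
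| The auction | Two constructions, each verified for three gate types | One construction, verified for one gate type |

Several ideas are borrowed. From [HLN] I keep the use of one shared uniform variable. I also keep their outline for hardness: Gray-coded planar coordinates, relayed feedback, geometric value scales, blocks of identical items, and a guard bidder. Sampling and voting come from [DGP, DFHM], and Gray codes with one undetermined digit appear in [T]. The clipped update that records a comparison is the Heaviside device of [FHHH23]. The expectation in Lemma 3 is the Lovász extension [L]. Approximating products with the tent map follows Yarotsky [Y].

### 1.4 The two results we cite

A *PL circuit* uses rational constants and the gates $+$, $-$, $\min$, $\max$ and multiplication by a rational constant. It can compute the median of three numbers, written $\operatorname{med}$. An *algebraic circuit* may also multiply two variables.

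**Fact A** (Etessami and Yannakakis [EY]). Given a PL circuit that maps a rational box to itself, finding an exact rational fixed point is in PPAD.

We also use the definition of FIXP from [EY]. A problem is in FIXP if one can build, in polynomial time, an algebraic circuit mapping a rational box to itself such that designated coordinates of every fixed point form a solution.

**Fact B** (Chen and Deng [CD]). Let a Boolean circuit compute a colouring $\chi:\{0,\dots,2^d-1\}^2\to\{0,1,2\}$. Suppose $\chi(p)=2$ when $p_2=0$, that $\chi(p)=1$ when $p_1=0<p_2$, and that $\chi(p)=0$ on the rest of the boundary. Finding a unit square whose corners show all three colours is PPAD-hard.

We need only the following consequences of the boundary condition. For $i=1,2$,

$$p_i=0\ \Rightarrow\ \chi(p)\ne0,\qquad\qquad p_i=2^d-1\ \Rightarrow\ \chi(p)\ne i. \tag{2}$$

## 2. Membership

### 2.1 Three lemmas

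Let $E$ be the set of pairs of items $j<k$. A vector $z\in\{0,1\}^E$ is a tournament: $j$ beats $k$ if $z_{jk}=1$, and otherwise $k$ beats $j$. Let $\sigma_z$ rank the items by decreasing number of wins, breaking ties by index.

**Lemma 2.** *If every item beats all items with strictly smaller bids, then $\sigma_z$ is valid.*

*Proof.* Suppose $b_j>b_k$, and let $s$ be the number of items that bid at most $b_k$. Then $j$ has at least $s$ wins and $k$ has at most $s-1$. ∎

The tournament may contain cycles among tied items. We can therefore randomize the pairwise comparisons without enforcing transitivity.

Given $y\in[0,1]^E$, draw one uniform $\tau\in(0,1)$ and put $Z_{jk}=1$ exactly when $\tau<y_{jk}$. Let $\pi_y$ be the distribution of $\sigma_Z$.

To list this distribution, sort the entries of $y$ as $e_1\le\dots\le e_{|E|}$, and put $e_0=0$ and $e_{|E|+1}=1$. For $0\le r\le|E|$ let $w_r=e_{r+1}-e_r$. For $\tau\in(e_r,e_{r+1})$ the tournament $Z$ has a constant value $z^r$. If $w_r=0$, choose $z^r$ arbitrarily. Then $\pi_y$ is the list of rankings $\sigma_{z^r}$ with weights $w_r$.

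**Lemma 3.** *Given a Boolean circuit $f:\{0,1\}^E\to\{0,1\}$, one can build in polynomial time a PL circuit that computes from $y$ all $w_r$, all $w_rf(z^r)$, and hence $\mathbb E f(Z)=\sum_rw_rf(z^r)$.*

*Proof.* Bubble sort with min and max gates gives the $e_r$ and $w_r$. For each $r$, evaluate $f(z^r)$ with every wire scaled by $w_r$. The scaled inputs are
$$w_rz^r_{jk}=\min(y_{jk},e_{r+1})-\min(y_{jk},e_r).$$
On scaled wires, AND is min, OR is max, and NOT is $s\mapsto w_r-s$. ∎

The next lemma is needed only for PPAD membership. Its error is proportional to $q$, which matters because an ROI bidder's limit $V_i$ can be arbitrarily small.

**Lemma 4.** *Given a rational $\eta>0$ in binary, one can build in polynomial time a PL circuit $\mu$ with $xq\le\mu(x,q)\le xq+\eta q$ for all $x,q\in[0,1]$.*

*Proof.* Let $T(x)=2\min(x,1-x)\in[0,1]$ and
$$\Phi(x,q,s)=\operatorname{med}\left(\tfrac s2,\ \ q-\tfrac s2,\ \ \tfrac q2+x-\tfrac12\right).$$
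Put $\xi=x-\frac12$. When $s=T(x)q$, the three entries are $\frac q2-q\xi$, $\frac q2+q\xi$ and $\frac q2+\xi$ in some order. Their median is $\frac q2+q\xi=xq$. Also, $\Phi$ is $\frac12$-Lipschitz in $s$. So the recursion
$$\mu_0=0,\qquad\mu_{D+1}(x,q)=\Phi\bigl(x,q,\mu_D(T(x),q)\bigr)$$
satisfies $|\mu_D(x,q)-xq|\le2^{-D}q$ by induction, and uses $O(D)$ gates. Take $\mu=\mu_D+2^{-D}q$ for the least $D\ge0$ with $2^{1-D}\le\eta$. ∎

### 2.2 Proof of parts 1 and 2 of Theorem 1

The variables are the multipliers $\alpha_i\in[\ell,h]$ and a vector $y\in[0,1]^E$.

**Values and payments.** For $\sigma\sim\pi_y$, define
$$q_j=\mathbb E\,c_{\sigma(j)},\qquad q_{jk}=\mathbb E\bigl[c_{\sigma(j)}\mathbf 1\{k\text{ is the price-setter of }j\}\bigr].$$
The events "$\sigma_z(j)=p$" and "$\sigma_z(j)=p$ and $k$ is the price-setter of $j$" are decidable from $z$ in polynomial time. By Lemma 3, polynomial-size PL circuits compute all $q_j$ and $q_{jk}$. We have $\sum_kq_{jk}\le q_j\le1$ and
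$$V_i=\sum_{j\in J_i}v_jq_j,\qquad P_i=\sum_{j\in J_i}\sum_kb_kq_{jk}.$$
In particular, $L_i$ has a PL circuit in both models.

Next we build a circuit $\widetilde P_i$ with

$$P_i\le\widetilde P_i\le P_i+\gamma L_i. \tag{3}$$

For $\gamma=0$, take the algebraic circuit $\widetilde P_i=P_i$. For $\gamma>0$, let $U=h\max_jv_j$ and take the PL circuit
$$\widetilde P_i=U\sum_{j\in J_i}\sum_k\mu(b_k/U,\,q_{jk}).$$
By Lemma 4,
$$0\le\widetilde P_i-P_i\le\eta U\sum_{j\in J_i}q_j\le\eta UCL_i,$$
where $C=M/\min_iB_i$ in the budget model and $C=1/\min_jv_j$ in the ROI model. Choosing $\eta=\gamma/(UC)$ gives (3).

**The map.** Define a self-map of the box by
$$y'_{jk}=\operatorname{med}(0,\ y_{jk}+b_j-b_k,\ 1),\qquad \alpha'_i=\operatorname{med}(\ell,\ \alpha_i+L_i-\widetilde P_i,\ h).$$
At any fixed point, $(\alpha,\pi_y)$ is a $\gamma$-approximate equilibrium:

- **(a)** If $b_j>b_k$ then $y_{jk}=1$, and if $b_j<b_k$ then $y_{jk}=0$. So Lemma 2 applies to every outcome of $Z$.
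- **(b)** If $P_i>L_i$, then $\widetilde P_i>L_i$, so $\alpha_i=\ell$. Then (1) gives $P_i\le\ell V_i\le L_i$, a contradiction.
- **(c)** If $P_i<(1-\gamma)L_i$, then $\widetilde P_i<L_i$ by (3), so $\alpha_i=h$.

**The output.** For $\gamma>0$ the map is a PL circuit, and the list $\pi_y$ is computable in polynomial time from a rational $y$. Fact A gives part 2.

For $\gamma=0$ we must also display the list among the coordinates of the fixed point. Add variables $\omega_r\in[0,1]$ and $\rho_{rj}\in[1,M]$, with updates
$$\omega'_r=w_r,\qquad\rho'_{rj}=(1-w_r)\rho_{rj}+w_r\sigma_{z^r}(j).$$
The last term equals $\sum_pp\,w_r\mathbf 1\{\sigma_{z^r}(j)=p\}$, so Lemma 3 computes it. At a fixed point $\omega_r=w_r$, and $\rho_{rj}=\sigma_{z^r}(j)$ whenever $w_r>0$. This gives part 1. ∎

## 3. From Brouwer to NOR networks

A *network* has nodes $1,\dots,N$. A *test* is a pair $(u,\theta)$, where $u$ is a node and $\theta\in\{0,\dots,8\}$. Each node has a list of tests on other nodes. Given real values $x_1,\dots,x_N$:

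- the test $(u,\theta)$ is *true* if $x_u\ge\theta+1$, *false* if $x_u\le\theta$, and *undecided* otherwise;
- the node $v$ is *on* if $x_v\ge9$, and *off* if $x_v\le0$.

The values form a *solution* if every node with a true test is off, and every node whose tests are all false is on. The network is *local* if every test $(u,\theta)$ of every node $v$ has $u\le v+3$.

All tests on an on node are true, and all tests on an off node are false. So nodes act as NOR gates, and an acyclic set of nodes can evaluate any Boolean circuit on decided tests. We write $\mathrm{NOR}(\dots)$ for a node with the listed tests, and a bare node $u$ stands for the test $(u,0)$.

**Proposition 5.** *From a colouring $\chi$ as in Fact B, one can build a local network in polynomial time with the following property. Given which tests are true and which are false in any solution, one can find a trichromatic unit square in polynomial time.*

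*Proof.* We write coordinates in the reflected Gray code. This code lists $\{0,1\}^d$ recursively: first the words $0w$ with $w$ in order, then the words $1w$ with $w$ in reverse order. A word stands for its index in the list, starting from zero, and the index is computable in polynomial time. Induction on $d$ gives two properties:

- The first word is $0^d$ and the last is $10^{d-1}$.
- Two words are consecutive if they differ in just one position and the digits after it form a (possibly empty) prefix of $1000\cdots$.

**Step 1: coordinates.** For $i=1,2$, create a *source* node $t_{i,1}$, whose test is assigned in Step 3. For $1\le j<d$, put
$$t_{i,j+1}=\mathrm{NOR}\bigl((t_{i,j},8),\ \mathrm{NOR}(t_{i,j})\bigr).$$
In any solution:

- if $t_{i,j}$ is on or off, then one of these two tests is true, so $t_{i,j+1}$ is off;
- if $t_{i,j}$ has value in $[1,8]$, then both tests are false, so $t_{i,j+1}$ is on.

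Hence, for each $i$, at most one node $t_{i,j}$ has value in $[1,8]$, and the nodes after it are on, off, off, and so on.

For $\theta=1,\dots,7$, let *sample* $\theta$ consist of the $2d$ tests $(t_{i,j},\theta)$. Call it *good* if all these tests are decided. A good sample spells two Gray words, and hence a grid point $p^\theta$.

At a node with value outside $[1,8]$, all seven tests are decided and agree. At a node with value in $[1,8]$, at most one is undecided. Together with the two properties of the code, this gives:

- **(i)** At least five samples are good.
- **(ii)** The points of the good samples are corners of one unit square.
- **(iii)** If $t_{i,1}$ is off, all good samples have $p^\theta_i=0$. If it is on, they all have $p_i^\theta=2^d-1$.

**Step 2: votes.** For each $\theta$ and each $i=1,2$, attach to sample $\theta$ a NOR circuit deciding whether $\chi(p^\theta)=i$. Call its output node $Y_i^\theta$. If the sample is good, this node is on when the answer is yes and off when it is no. Put
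$$R_i=\mathrm{NOR}_{S}\bigl(\mathrm{NOR}_{\theta\in S}\,Y_i^\theta\bigr),$$
where $S$ ranges over the five-element subsets of $\{1,\dots,7\}$. If five of the $Y^\theta_i$ are off, then some inner node is on, so $R_i$ is off. If three are on, then every $S$ contains one of them, so all inner nodes are off and $R_i$ is on.

**Step 3: feedback.** So far the network is acyclic. Let $G$ be the number of non-source nodes, and make $G$ even by adding a dummy node if needed. Number these nodes $3,6,\dots,3G$ in topological order. Give the source $t_{i,1}$ the number $i$, and add new nodes to complete the two chains
$$i,\ \ i+3,\ \ \dots,\ \ i+3(G-1)\qquad(i=1,2).$$
Make each chain node the NOR of the next one, and make the last one $\mathrm{NOR}(R_i)$. The network is local. Each chain has an even number of negations, so $t_{i,1}$ is on if $R_i$ is on, and off if $R_i$ is off.

**Correctness.** Suppose no good sample has colour 0. By (i), three good samples share a colour $i\in\{1,2\}$. Then $R_i$ and $t_{i,1}$ are on. By (iii) these samples have $p_i^\theta=2^d-1$, contradicting (2). So some good sample has colour 0.

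Now suppose no good sample has colour $i$, for some $i\in\{1,2\}$. By (i), five of the $Y_i^\theta$ are off, so $R_i$ and $t_{i,1}$ are off. By (iii) the good sample of colour 0 has $p_i^\theta=0$, again contradicting (2).

So the good samples show all three colours, and the square in (ii) is trichromatic. ∎

## 4. From networks to auctions

We now prove part 3 of Theorem 1. Fix $\gamma\in[0,1)$ and an integer $a\ge5/(1-\gamma)$. Take a local network with $N$ nodes and $m\ge1$ listed tests in total. Put
$$K=ma^{320},\qquad s_v=a^{-100v}\quad(0\le v\le N).$$

### 4.1 The auction

The bidders are the nodes $1,\dots,N$, a *guard* numbered $0$, and two *anchors*. All click-through rates are 1. The items are arranged in levels $0,\dots,N$.

| Level | Items | Owner | Value of each item |
|---|---|---|---|
| $0$ | a *block* of one item | guard | $s_0=1$ |
| $0$ | one item per anchor | that anchor | $a/2$ |
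| $v\ge1$ | a *block* of $K$ items | $v$ | $s_v$ |
| $v\ge1$ | one *ceiling* | guard | $a^{39}s_v$ |
| $v\ge1$ | one *probe* per test $(u,\theta)$ of $v$ | $u$ | $a^{-21-2\theta}s_v$ |

For fixed $\gamma$, there are polynomially many items and each value has $O(N)$ bits. The idea is that a block rises until it meets a bid it cannot afford to pass. That bid is the probe of a true test if there is one, and the ceiling if all tests are false.

**One analysis for both models.** Since all rates are 1, $V_i$ is a constant, namely the total value of the items of $i$. The ROI instance is the auction above, and its cap satisfies $A>s_0/s_1=a^{100}$.

For the budget instance, give bidder $i$ this constant $V_i$ as its budget, and multiply all item values by $A$. A multiplier $\alpha_i/A$ in the budget instance produces the same bids as $\alpha_i$ in the table.

So a $\gamma$-approximate equilibrium of either instance gives multipliers $\alpha_i\ge0$ for the values in the table, and a distribution on valid rankings, such that

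$$P_i\le V_i,\qquad\text{and}\qquad P_i\ge\tfrac5aV_i\ \text{ unless }\alpha_i=A. \tag{4}$$

We use nothing else about the equilibrium. By (1) and (4), every multiplier is at least $5/a$.

### 4.2 Blocks cannot pass expensive bids

By locality, the probes owned by a node $u$ lie at levels $v\ge u-3$. Their total value is therefore at most

$$m\,a^{-21}a^{300}s_u=a^{-41}Ks_u. \tag{5}$$

The ceilings have total value $a^{39}\sum_{v\ge1}s_v<1$. So for each $v\in\{0,\dots,N\}$, the block of $v$ carries at least half of $V_v$.

**Lemma 6.** *Let $v\in\{0,\dots,N\}$. If another bidder has a bid $b>2s_v$, then $\alpha_vs_v\le b$.*

*Proof.* Otherwise that bid comes after the whole block of $v$ in every valid ranking. Each block item then pays at least $b$, which is more than twice its value. This gives $P_v>V_v$, contradicting (4). ∎

### 4.3 The levels are separated

Let $\beta$ be the smaller of the two anchor bids. Then $\beta\ge\frac5a\cdot\frac a2>2s_0$. In every valid ranking the earlier anchor pays at least $\beta$. By (4), the two anchors together pay at most $a$ in expectation, so $\beta\le a$. Lemma 6 for the guard now gives $\alpha_0\le a$.

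Thus $\alpha_0\in[1/a,a]$, and the ceiling at level $v$ bids in $[a^{38}s_v,a^{40}s_v]$. Applying Lemma 6 to this bid gives
$$1/a\le\alpha_v\le a^{40}\qquad(1\le v\le N).$$

It follows that the probes at level $v$ bid in $[a^{-38}s_v,a^{19}s_v]$. All items at a level $v\ge1$ bid in $[a^{-38}s_v,a^{40}s_v]$, and items at level 0 bid at least $1/a$. So for every $v\ge1$:

$$\text{items at levels}<v\text{ bid at least }a^{62}s_v,\qquad\text{items at levels}>v\text{ bid at most }a^{-60}s_v. \tag{6}$$

### 4.4 The multipliers solve the network

Define $x_v$ by $\alpha_v=a^{20+2x_v}$. Then $v$ is off exactly when $\alpha_v\le a^{20}$, and on exactly when $\alpha_v\ge a^{38}$. The probe for a test $(u,\theta)$ of $v$ bids
$$a^{2(x_u-\theta)-1}s_v.$$
This is at least $as_v$ if the test is true, and at most $s_v/a$ if it is false.

**Suppose $v$ has a true test.** The probe of that test belongs to another bidder and bids at least $as_v>2s_v$. It bids at most $a^{19}s_v$, so Lemma 6 gives $\alpha_v\le a^{19}$. Thus $v$ is off.

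**Suppose all tests of $v$ are false.** Assume for a contradiction that $\alpha_v<a^{38}$. Then the block of $v$ bids strictly less than the ceiling at level $v$. By (6), it also bids strictly less than every item at a level $<v$.

So the price-setter of a block item, if it has one, is a probe at level $v$ or an item at a level $>v$. In both cases it bids at most $s_v/a$. The block therefore pays at most $Ks_v/a$.

The probes owned by $v$ pay at most their own bids. By (5), these bids total at most $\alpha_va^{-41}Ks_v\le Ks_v/a$. Hence
$$P_v\le\tfrac2aKs_v<\tfrac5aV_v.$$
Since $\alpha_v<A$, this contradicts (4). Thus $v$ is on.

So $x$ is a solution of the network. We never need to compute $x$ itself, because the status of each test is found by comparing a multiplier with two fixed integer powers of $a$.

Apply the construction to the network of Proposition 5. Every $\gamma$-approximate equilibrium, in either model, then yields a trichromatic square of $\chi$. By Fact B, this proves part 3 and completes the proof of Theorem 1. ∎

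## References

- **[CD]** X. Chen and X. Deng. On the complexity of 2D discrete fixed point problem. *Theoretical Computer Science* 410 (2009). Also ECCC TR06-037.
- **[DFHM]** A. Deligkas, J. Fearnley, A. Hollender and T. Melissourgos. Pure-Circuit: Tight inapproximability for PPAD. *Journal of the ACM* 71 (2024). arXiv:2209.15149.
- **[DGP]** C. Daskalakis, P. W. Goldberg and C. H. Papadimitriou. The complexity of computing a Nash equilibrium. *SIAM Journal on Computing* 39 (2009).
- **[DLPST]** P. Dütting, Y. Li, R. Paes Leme, K. Spendlove and Y. Teng. Autobidding equilibria in sponsored shopping. arXiv:2602.21966 (2026).
- **[EY]** K. Etessami and M. Yannakakis. On the complexity of Nash equilibria and other fixed points. *SIAM Journal on Computing* 39 (2010), 2531–2597.
- **[FHHH23]** A. Filos-Ratsikas, K. A. Hansen, K. Høgh and A. Hollender. FIXP-membership via convex optimization: Games, cakes, and markets. arXiv:2111.06878.
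- **[FHHH24]** A. Filos-Ratsikas, K. A. Hansen, K. Høgh and A. Hollender. PPAD-membership for problems with exact rational solutions: A general approach via convex optimization. *STOC* 2024.
- **[HLN]** K. A. Hansen, Y. Li and X. Nie. Complexity of autobidding equilibria in GSP sponsored shopping. arXiv:2610.13716 (2026).
- **[HLY]** Y. Huang, Z. Liu and Y. Yan. On the complexity of exact autobidding equilibria. arXiv:2611.04475 (2026).
- **[HLYW]** Y. Huang, Z. Liu, Y. Yan and Z. Wang. GSP autobidding equilibria with few advertisers or slots. arXiv:2610.29310 (2026).
- **[L]** L. Lovász. Submodular functions and convexity. In *Mathematical Programming: The State of the Art*, Springer, 1983.
- **[S]** N. Shimizu. FIXP-completeness in second-price auctions. arXiv:2611.00543 (2026).
- **[T]** H. Tsuiki. Real number computation through Gray code embedding. *Theoretical Computer Science* 284 (2002).
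- **[Y]** D. Yarotsky. Error bounds for approximations with deep ReLU networks. *Neural Networks* 94 (2017). arXiv:1610.01145.
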